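\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Resonance of the optimal traffic lights in the street canyon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-criteria control of travel time, emissions and pollutant
concentrations is considered for a two-way street canyon with a traffic
light at each end. The two cycle times, the two green times and the offset
are independent controls. For cycle times in the ratio $p:q$, the long-run
benefit of the best offset over the average offset is proved to be of exact
order $1/(pq)$. For all rational traffic data, and for almost all real data,
incommensurate cycles are never even locally optimal. Optimal controls
exist, and their cycle ratios belong to one finite set of fractions for all
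admissible weights of the criteria. On a finite horizon $T_S$ the optimal
ratio lies within $O(1/T_S)$ of a fraction of bounded order. The results
cover nonlinear emission laws in a canyon long enough to hold its queues,
and total delay in an undersaturated canyon of any length, with spillback.
\end{abstract}

\section{The models of traffic and pollutants.}

We consider the deterministic street canyon of Duras \cite{Duras}. It has
length $a$ and a traffic light at each end. A lane and a vehicle class
together form a \emph{stream}, with density $k(x,t)$, free speed $w_f$, jam
density $k_{\rm jam}$, and a Lipschitz emissivity $e_i(k)$ for each
pollutant $i$. There are finitely many streams, in either direction. Each
obeys the Lighthill--Whitham--Richards equation \cite{LWR} with Greenshields'
speed-density law. The street continues beyond the lights, and each stream
is fed by a steady demand, equal to a fraction $y\in(0,1)$ of its capacity
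$w_fk_{\rm jam}/4$. The gas dynamics of \cite{Duras} is taken in the dilute
limit, as in \cite{Alvarez,GHU,BGU}: the pollutants diffuse in a given wind
and do not act back on it.

In \cite{Duras} a weighted sum of travel time, emissions and concentrations
is to be minimized over two green times, two cycle times and an offset. The
problem is posed there, but nothing is proved about its solutions. For
related finite-horizon traffic problems, existence of optimal controls was
later proved in \cite{CGR} and differentiability in the switching times in
\cite{PU}. Optimality conditions and bang-bang optima for a single junction
were obtained in \cite{CS}. The optimization of coupled traffic and pollution
is studied in \cite{Alvarez,GHU,BGU}, where the optima are computed
numerically. Analytical work on several lights usually prescribes a common
cycle \cite{Newell,Panaggio,GIM}. The closest result known to us is that of
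Bavarez and Newell \cite{BN}. On a one-way street with constant vehicle
speed, they showed that it can pay to run some lights at a half or a third
of the cycle of the others.

Here no relation between the cycles is prescribed, and we prove that
optimality forces one. A resonance $p:q$ gains an amount of order $q^{-2}$,
while the price of moving an irrational ratio to a nearby fraction is shown
to be $o(q^{-2})$. The preference of an optimum for periodic states is
familiar from Aubry's devil's staircase \cite{Aubry} and from the optimal
orbits of Hunt and Ott \cite{HO}, although we use no result of those theories.

\section{The equations of dynamics.}

The vector of control is
\begin{equation}
{\bf u}=(\theta,F)\in U^{\rm adm}=\Theta\times\mathbb R,\qquad
\theta=(g_1,C_1,g_2,C_2),
\end{equation}
where $g_m$ are the green times, $C_m$ the cycle times, $F$ the offset, and
$\Theta$ is a compact convex polytope on which $0<g_m<C_m$. The red phases
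of light $m$ (\emph{reds} for short) last $r_m=C_m-g_m$. They begin at the
times $jC_1$ for light 1 and $F+jC_2$ for light 2, $j\in\mathbb Z$.

We describe a stream that runs from light 1 to light 2. For the opposite
direction the lights are exchanged and $F$ becomes $-F$. Distance is measured
in free travel time and density in units of $k_{\rm jam}/4$. The lights then
stand at $x=0$ and $x=L=a/w_f$, and
\begin{gather}
\partial_tk+\partial_xf(k)=0,\qquad
f=k(1-k/4)=1-\lambda^2,\qquad \lambda=1-k/2,\\
k=-\partial_xN,\qquad f=\partial_tN,\qquad
N^0(x,t)=yt-2(1-\lambda_0)x,\qquad \lambda_0=\sqrt{1-y},\\
M(z,\sigma)=\begin{cases}(\sigma-z)^2/\sigma,&\sigma>|z|,\\
4(-z)_+,&\sigma\le|z|,\end{cases}
\end{gather}
where $\lambda$ is the characteristic speed, $N$ the cumulative vehicle
count, $N^0$ the count of the undisturbed stream, and $M$ the count of an
infinite queue released at the origin. The function $M$ is nonnegative,
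Lipschitz and nondecreasing in $\sigma$. For $z\ne0$ it is $C^1$, with
characteristic speed $z/\max(|z|,\sigma)$. The difference $M-N^0$ equals
$(z-\lambda_0\sigma)^2/\sigma$ for $\sigma>|z|$ and decreases in $\sigma$ for
$\sigma\le|z|$. Hence
\begin{equation}\label{red}
M(z,\sigma)-N^0(z,\sigma)\ge4\lambda_0(-z)_+ ,
\end{equation}
and the left side tends to infinity with $|\sigma|$, uniformly for $|z|\le L$.

The entropy solution with zero flux at red lights is given by the variational
principle of kinematic waves \cite{Daganzo,IM}; see also \cite[Sec.~2]{CS}.
In the established regime, $N(x,t)$ is the infimum, over the paths of an
observer that end at $(x,t)$, of $N^0$ at the starting point plus the cost of
the path. A straight leg of displacement $z$ and duration $\sigma$ costs
$M(z,\sigma)$, and standing at a red light costs nothing.

As in the network methods for triangular flux \cite{DL}, we keep track only
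of the reds that are visited. A \emph{chain} ending at $(x,t)$ is a sequence
of $n\ge0$ reds $\{x_l\}\times[s_l,s_l^+]$, in any temporal order. Then
\begin{equation}\label{chain}
N(x,t)=\inf_{\rm chains}V,\qquad
V=N^0(x_1,s_1)+\sum_{l=1}^nM(x_{l+1}-x_l,\,s_{l+1}-s_l^+),
\end{equation}
where $(x_{n+1},s_{n+1})=(x,t)$ and $V$ is the \emph{value} of the chain.
Indeed, every path gives at least the value of the chain of its reds, by
\eqref{red} and the monotonicity of $M$. Conversely, $N$ is constant on each
red, is at most $N^0$, and satisfies $N(x+z,t+\sigma)\le N(x,t)+M(z,\sigma)$
for all real $\sigma$. For $\sigma\le0$ this last inequality follows from
$f\ge0$ and $0\le k\le4$. So $N\le V$ for every chain.

The concentrations in the rectangular canyon $\Omega$ satisfy
\begin{equation}
\partial_tc_i+{\bf v}\cdot\nabla c_i-{\rm div}(D\nabla c_i)
=\sum_{\rm streams}e_i(k(x,t))\,\chi(x_\perp),
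\end{equation}
where the wind ${\bf v}$ is smooth, steady, divergence-free and tangent to the
walls and the ground, $D>0$ is smooth and steady, and each stream's profile
$\chi\ge0$ is smooth and supported inside the cross-section. We take $c_i=0$
on the open faces, zero flux on the other faces, and fixed initial data in
$L^2$. The energy estimate bounds $c_i$ in $L^2(\Omega)$ uniformly in $t$ and
${\bf u}$.

We use the adjoint method (compare \cite{Alvarez}). Let $\psi\ge0$ solve
$-{\bf v}\cdot\nabla\psi-{\rm div}(D\nabla\psi)=1$ with the same boundary
conditions. Testing with $\psi$ gives
\begin{equation}\label{adj}
\int_0^{T_S}\!\!\int_\Omega c_i=\sum_{\rm streams}\int_0^{T_S}\!\!\int_0^L
W(x)e_i(k)\,dx\,dt+O(1),
\end{equation}
where $W\ge0$ is a constant multiple of $\int\psi\chi\,dx_\perp$. It is
Lipschitz, because $\psi$ is smooth away from the edges of $\Omega$.

\section{Optimal control problems and their resonances.}

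We minimize functionals of the form
\begin{equation}\label{cost}
H_{T_S}({\bf u})=\sum_{\rm streams}\int_0^{T_S}\Phi(t)\,dt
+T_S\,\Pi(\theta)+O(1),
\end{equation}
where $\Phi$ is the cost rate of a stream and the remainder is bounded
uniformly. The function $\Pi$ is any $C^1$ penalty, such as the cost of the
cross streets. Both $\Phi$ and $\Pi$ depend linearly on a vector of weights
$\alpha$ in a compact set $A^{\rm adm}$. We treat two cases. Their
hypotheses are required for every stream, uniformly in ${\bf u}$ and $\alpha$.

\medskip\noindent{\bf Case I: the canyon functionals.} Here
\begin{equation}
\Phi(t)=\int_0^Lh(x,k(x,t))\,dx,\qquad
h=\alpha_{\rm TTT}k+\sum_i\bigl(\alpha_{\rm E}+\alpha_{\rm C}W(x)\bigr)e_i(k),
\end{equation}
up to constant unit factors. By \eqref{adj} this is the weighted sum of total
travel time, emissions and concentrations of \cite{Duras}. The extended
functional of \cite{Duras} adds multiples of $C_m-g_m$, so it too has the form
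\eqref{cost}. We assume:
\begin{itemize}
\item[(L)] $g_m>yC_m$ for $m=1,2$, and $L>y(r_1+r_2)/(4\lambda_0)$.
\item[(C)] For some $h_0>0$ and some Lipschitz $\beta(x)$, the function
$\tilde h=h-\beta f$ satisfies
$\tilde h(x,k')-\tilde h(x,k)\ge h_0(k'-k)$ whenever $k<2\le k'$.
\end{itemize}
Condition (L) ensures that the canyon holds its queues, which may still
persist over several cycles. For $y=0.4$, $r_1=r_2=40$~s and $w_f=14$~m/s its
length requirement holds for $a\ge145$~m. Condition (C) says that queueing is
costly. It holds if $\alpha_{\rm TTT}>0$, the other weights are nonnegative,
and each $e_i$ is a nondecreasing function plus a multiple of the flux. This
includes the emission law of \cite{Alvarez,BGU}. It also holds for arbitrary
$e_i$ once $\alpha_{\rm TTT}$ is large enough.

\medskip\noindent{\bf Case II: the canyon with its approach streets.} Here
\begin{equation}
\Phi(t)=h_0\,[N^0(L,t)-N(L,t)],\qquad h_0>0 .
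\end{equation}
This measures the total delay upstream of the exit. It also covers emissions
that are linear in $k$ and $f$, since the mean flux is $y$ for every control.
Queues may spill back through the upstream light. We assume only that the
demand stays below the throughput of the pair of lights:
\begin{itemize}
\item[(U)] There are $y'>y$ and $K$ such that, for every chain ending at a
point $(x,t)$ with $0\le x\le L$, the sum of the terms $M$ in \eqref{chain}
is at least $y'(t-s_1)-K$.
\end{itemize}
Lemma~\ref{long} shows that (L) implies (U). For any length $L$, (U) also
holds if $r_1/C_1+r_2/C_2<1-y$ on $\Theta$. This is because
$M(z,\sigma)\ge\sigma_+-2z$, and the legs of a chain cover all times in
$[s_1,t]$ at which both lights are green.

\medskip
The long-run functional and its average over the offset are
\begin{equation}
H({\bf u})=\lim_{T_S\to\infty}\frac{H_{T_S}({\bf u})}{T_S},\qquad
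\bar H(\theta)=\frac1{C_1}\int_0^{C_1}H(\theta,F)\,dF .
\end{equation}
Let $\mathbb D$ be the subfield of $\mathbb R$ generated by the numbers $y$
and $L$ of all the streams. Our condition on these data is:
\begin{itemize}
\item[(D)] Every irrational $\varrho\in\mathbb D$ is approached from each side
by fractions $p/q$ with $q^2|\varrho-p/q|\to0$.
\end{itemize}
For rational data (D) holds trivially. It also holds for Lebesgue almost all
data. Indeed, almost every real number has the stated property, because its
partial quotients are unbounded at both the even and the odd places. There
are countably many rational functions with rational coefficients, and each
nonconstant one pulls null sets back to null sets.

Below, $K$ and $\kappa$ denote positive constants that may change from line
to line. They do not depend on ${\bf u}$, $\alpha$, $p$, $q$ or $T_S$.

\begin{theorem}
Assume Case I or Case II.
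\begin{itemize}
\item[(a)] The limit $H$ exists and $\bar H$ is Lipschitz. If $C_1/C_2$ is
irrational, then $H(\theta,F)=\bar H(\theta)$ for all $F$. If $C_1/C_2=p/q$ in
lowest terms, then
\begin{equation}\label{gain}
\frac{\kappa}{pq}\le\bar H(\theta)-\min_FH(\theta,F)\le\frac K{pq}.
\end{equation}
\end{itemize}
Assume further that $\Theta$ has rational vertices and that (D) holds.
\begin{itemize}
\item[(b)] No control with irrational $C_1/C_2$ is a local minimum of $H$ on
$U^{\rm adm}$.
\item[(c)] For every $\alpha\in A^{\rm adm}$ the minimum of $H$ is attained.
There is a number $Q$, independent of $\alpha$, such that every minimizer has
$C_1/C_2=p/q$ with $pq\le Q$.
\item[(d)] There are $Q'$ and $T_0$, independent of $\alpha$, with the
following property. If $T_S\ge T_0$ and $H_{T_S}({\bf u})\le\inf H_{T_S}+1$,
then $|qC_1-pC_2|\le K/T_S$ for some integers $1\le p,q\le Q'$.
\end{itemize}
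\end{theorem}

Thus the optimal controls for all the weightings of the criteria lie on
finitely many hyperplanes $qC_1=pC_2$. Since $Q$ is uniform, this also applies
to the joint minimization over weights and controls posed in \cite{Duras}.
Note that $H$ dips below $\bar H$ at every rational ratio, so existence does
not follow from continuity.

\section{The structure of the vehicular field.}

Fix one stream. For the long canyon we define
\begin{align}
A(x,t)&=\min\Bigl\{N^0(x,t),\ \min_i\,[\,ys_i+M(x,t-s_i^+)\,]\Bigr\},\label{A}\\
\nu(s)&=\min_{n\ge0}\,[\,A(L,s-nC_2)+ng_2\,],\label{nu}\\
B_n(x,\tau)&=M(x-L,\tau-r_2+nC_2)-ng_2,\qquad B=\min_{0\le n\le n_0}B_n,
\end{align}
where $i$ runs over the reds of light 1. By \eqref{red},
$N^0-yr_1\le A\le N^0$. Since $g_2>yC_2$ under (L), we can fix $n_0$ so that
the minimum in \eqref{nu} is always attained at some $n\le n_0$. Let $x_0>0$
be the minimum over $\Theta$ of $L-y(r_1+r_2)/(4\lambda_0)$.

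\begin{lemma}\label{long}
Assume (L). If a red of light 2 begins at time $s$, then $N(L,s)=\nu(s)$ and
\begin{equation}\label{rep}
N(x,s+\tau)=\min\{A(x,s+\tau),\ \nu(s)+B(x,\tau)\},\qquad
0\le x\le L,\quad0\le\tau\le C_2 .
\end{equation}
Moreover, $N=A$ for $0\le x\le x_0$, and (U) holds.
\end{lemma}

\begin{proof}
To a red beginning at $s$ attach the label $ys$ at light 1, and the label
$\nu(s)$ at light 2. Each label is the value of a chain ending at the start of
its red, and is at most $N^0$ there. We check that no label exceeds another
label plus the cost of the leg from that other red.

For two reds of the same light, the labels are nondecreasing in time and grow
by at most $g_m$ per cycle, while a leg over $n\ge1$ cycles costs
$nC_m-r_m\ge ng_m$. For a leg from light 1 to light 2 use $\nu\le A(L,\cdot)$.
For the opposite leg, note that $\nu(s)\ge N^0(L,s)-yr_1$. Hence \eqref{red}
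gives, for $x\le x_0$,
\[
\nu(s)+M(x-L,t-s-r_2)\ge N^0(x,t)-y(r_1+r_2)+4\lambda_0(L-x)\ge N^0(x,t).
\]
By induction along chains, the labels are the values of $N$ on the reds. Thus
$N(x,s+\tau)$ is the minimum of $A$ and of the terms
\[
Y_n=\nu(s-nC_2)+M(x-L,\tau-r_2+nC_2),\qquad n\in\mathbb Z.
\]
It follows that $N=A$ for $x\le x_0$, and that $N\ge N^0-y(r_1+r_2)$.
Condition (L) persists for a slightly larger demand $y'$, and the last bound
for that demand is (U).

Let $n_1\le n_0$ attain the minimum in \eqref{nu}. For $n\ge0$ we have
$Y_n\ge\nu(s)+B_n$, with equality if $n\le n_1$. For $n>n_1$, the bound
$\partial_tA\le1$ gives
\[
\nu(s)+B_n(L,\tau)=A(L,s-n_1C_2)+n_1g_2+\tau+(n-1)r_2\ge A(L,s+\tau).
\]
The density of $A$ is at most 2 and that of $B_n$ is at least 2. So
$\nu(s)+B_n\ge A$ on all of $[0,L]$. For $n<0$ we have
$Y_n\ge\nu(s+C_2)+4(L-x)$, where
$\nu(s+C_2)=\min\{A(L,s+C_2),\nu(s)+g_2\}$. This bound is at least
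$\min\{A,\nu(s)+B_0\}$ at $x=L$, and hence on $[0,L]$, since densities are at
most 4. This proves \eqref{rep}.
\end{proof}

\begin{lemma}\label{finite}
Assume (U). For $0\le x\le L$ it suffices in \eqref{chain} to use chains of
distinct reds with $|s_l-t|\le K$. In both cases $\Phi(t)$ is Lipschitz in
$(\theta,F,t)$ for bounded $F$ and $t$.
\end{lemma}

\begin{proof}
By (U) and $M\ge0$, every chain satisfies $V\ge yt-K+\kappa|t-s_1|$. In
particular, the part of a chain that ends at the start of its $l$th red has
value at least $ys_l-K$. Applying (U) and $M\ge0$ to the remaining part gives
$V\ge yt-K+\kappa|t-s_l|$. Since $N\le N^0$, only reds with $|s_l-t|\le K$
matter. Loops can be deleted because $M\ge0$.

So $N$ is a minimum of boundedly many uniformly Lipschitz functions. It is
piecewise quadratic in $x$, with boundedly many break points. The difference
of two such profiles therefore has boundedly many intervals of monotonicity,
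whence $\|k-\tilde k\|_{L^1(0,L)}\le K\|N-\tilde N\|_{L^\infty(0,L)}$.
\end{proof}

Under (L) we call $N^0$, the bracketed terms in \eqref{A}, and the functions
$\nu(s)+B_n$ the \emph{pieces} of \eqref{rep}. A piece is \emph{active} where
it attains the minimum. In a bounded time window only boundedly many pieces
of $A$ can be active, and we discard the others. On $[x_0,L]$ the remaining
ones have $\lambda\ge\lambda_*$ for a constant $\lambda_*>0$. The pieces of
$B$ have $\lambda\le0$.

\begin{lemma}\label{trans}
Assume (L). Two pieces that agree at a point with $0<x<L$ have different
densities there. Points of this strip at which three pieces agree are isolated
in the $(x,t)$-plane. On each of the lines $x=0$ and $x=L$, two pieces of $A$
agree only at isolated times.
\end{lemma}

\begin{proof}
Pieces of $A$ and pieces of $B$ have speeds of opposite signs. Two pieces
issuing from the same light have equal speeds only where $|\lambda|=1$. There
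their values differ by a nonzero multiple of $yC_1$ or of $g_2$. A piece
issuing from light 1 has speed $\lambda_0$ only where its value is
$N^0-yr_1$. This proves the first claim.

The gradients $(2\lambda-2,1-\lambda^2)$ lie on a parabola, so three distinct
ones are not collinear. The inverse function theorem gives the second claim.

At $x=L$, two agreeing pieces of $A$ again have distinct positive speeds, and
hence distinct fluxes. At $x=0$ the pieces are $yt$ and $ys_i+(t-s_i^+)_+$.
These are piecewise linear, and no two agree on an interval.
\end{proof}

\section{The cost of one cycle.}

In both cases, set the offset equal to $s$ and define
\begin{equation}
\nu(s)=N(L,s),\qquad d(s)=\int_s^{s+C_2}\Phi(t)\,dt .
\end{equation}
This agrees with \eqref{nu} under (L). The functions $\nu(s)-ys$ and $d(s)$
have period $C_1$. Their second derivatives are taken as distributions.

\begin{lemma}\label{kink}
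Assume (U). Then $\nu''\le K$, and in each period $\nu''$ has an atom of mass
at most $-\kappa$.
\end{lemma}

\begin{proof}
As a function of $s$, the value of a chain ending at $(L,s)$ is an affine
function plus terms $M(\pm L,\pm s+{\rm const})$. Each such term is $C^1$,
with second derivative in $[0,2/L]$. By Lemma~\ref{finite}, $\nu$ is a minimum
of boundedly many such values, so $\nu''\le K$. The values are piecewise
rational of bounded degree. Hence a period splits into boundedly many
intervals, on each of which $\nu$ is given by one convex formula.

Suppose that $\nu(s)-ys$ is constant. For $s=s_i^++L/\lambda_0$, the chain
consisting of the $i$th red of light 1 has value $N^0(L,s)-yr_1$. Therefore
$\nu(s)<N^0(L,s)$ for every $s$. An optimal chain then cannot be empty. Nor can
it begin at light 2, since its initial term could be replaced by a smaller
chain value. So it begins at light 1, and its initial term does not depend on
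$s$. The value of such a chain is piecewise either constant or strictly
convex. It cannot equal $ys+{\rm const}$ on an interval, which is a
contradiction.

The oscillation of $\nu(s)-ys$ is thus positive. It is continuous in $\theta$,
so it is bounded below on $\Theta$. By periodicity the negative part of
$\nu''$ has mass at least $\kappa$ per period. This mass is carried by the
boundedly many end points of the intervals above.
\end{proof}

In Case I we replace $h$ by $\tilde h$ from now on. Since $f=\partial_tN$ and
$N-N^0$ is bounded, this changes \eqref{cost} only by $O(1)$ and by a multiple
of $T_S$ that does not depend on the control.

\begin{lemma}\label{cycle}
In both cases $d''\ge-K$, and in each period $d''$ has an atom of mass at
least $\kappa$.
\end{lemma}

\begin{proof}[Proof in Case II]
For each fixed $\tau\in[0,C_2]$, the function $s\mapsto N(L,s+\tau)$ has second
derivative at most $K$, by the argument just used for $\nu$. For
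$\tau\le r_2$ it equals $\nu(s)$. Hence $(d+h_0r_2\nu)''\ge-K$, and
Lemma~\ref{kink} applies.
\end{proof}

\begin{proof}[Proof in Case I]
We show that almost everywhere
\begin{equation}\label{dprime}
d'=P-G\nu',\qquad G\ge h_0r_2,
\end{equation}
with $P$ and $G$ uniformly bounded and uniformly Lipschitz. Then
$d''=P'-G'\nu'-G\nu''$, and Lemma~\ref{kink} gives the claim.

\emph{The tail of the queue.} Put
$Z(\tau)=A(L,s+\tau)-\nu(s)-(\tau-r_2)_+$. This is the difference of the two
terms of \eqref{rep} at $x=L$. We have $Z\ge0$ on $[0,r_2]$, and
$Z'\le-\lambda_*^2$ afterwards. So $Z\ge0$ exactly on an interval
$[0,\tau_*]$, where $\tau_*\in[r_2,C_2]$ is Lipschitz in $s$.

Subscripts $A$ and $B$ will denote quantities computed from these two
functions. On $[x_0,L]$ we have $\partial_x(A-B)=k_B-k_A\in[2\lambda_*,4]$.
For $\tau\le\tau_*$ there is therefore a unique $X(\tau,s)\in[x_0,L]$ with
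\begin{equation}\label{X}
A(X,s+\tau)=\nu(s)+B(X,\tau).
\end{equation}
For $\tau>\tau_*$ put $X=L$. Then $X$ is Lipschitz in $(\tau,s)$. The density
is $k_A$ for $x<X$ and $k_B$ for $x>X$.

\emph{The derivative.} Let $\nu$ be differentiable at $s$. By
Lemma~\ref{trans}, for almost every $\tau<\tau_*$ exactly one piece of $A$ and
one piece of $B$ are active at $X$. This includes the situation $X=L$, where
$\tau\le r_2$ and the active piece of $B$ is $B_0=4(L-x)$. Differentiating
\eqref{X} gives
\begin{equation}\label{RH}
\partial_sX=\frac{\nu'-f_A}{k_B-k_A},\qquad
\partial_\tau X=\frac{f_B-f_A}{k_B-k_A}=\frac{\lambda_A+\lambda_B}2 .
\end{equation}
Let $I_A(x,t)=\int_0^xh_A$ and $I_B(x,\tau)=\int_x^Lh_B$. These functions are
Lipschitz, by the $L^1$ estimate in the proof of Lemma~\ref{finite}. We have
\[
d(s)=\int_s^{s+C_2}I_A(X(t-s,s),t)\,dt+\int_0^{C_2}I_B(X(\tau,s),\tau)\,d\tau .
\]
Differentiation in $s$ gives end point terms and the integral of
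$h_A(\partial_sX-\partial_\tau X)-h_B\partial_sX$ over $[0,\tau_*]$. By
\eqref{RH} the result is $P-G\nu'$, with
\[
P=\Bigl[I_A(X,s+\tau)\Bigr]_{\tau=0}^{C_2}
+\int_0^{\tau_*}\frac{h_Bf_A-h_Af_B}{k_B-k_A}\,d\tau,\qquad
G=\int_0^{\tau_*}\frac{h_B-h_A}{k_B-k_A}\,d\tau ,
\]
where the integrands are evaluated at $X$. Condition (C) gives $G\ge h_0r_2$.

\emph{The Lipschitz bound.} Let $|\tilde s-s|=\varepsilon$ be small. Mark the
quantities that belong to $\tilde s$ by a tilde, and put
$\tau_0=\min(\tau_*,\tilde\tau_*)$. The two integrands are bounded Lipschitz
functions of $(X,\lambda_A,\lambda_B)$. It is therefore enough to prove
\begin{equation}\label{trace}
\int_0^{\tau_0}\bigl(|\lambda_A-\tilde\lambda_A|
+|\lambda_B-\tilde\lambda_B|\bigr)\,d\tau\le K\varepsilon .
\end{equation}
We estimate first the effect of changing the active piece at a fixed point,
and then the effect of moving the point within a fixed piece.

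Take two pieces of $A$, with speeds $\lambda^{(1)}$ and $\lambda^{(2)}$ along
the curve $(X,s+\tau)$. Let $\Delta(\tau)$ be the difference of their values
along this curve. Let $E$ be the set of $\tau\le\tau_0$ at which the first is
active for $s$ and the second is active for $\tilde s$. On $E$ we have
$|\Delta|\le K\varepsilon$. By \eqref{RH}, almost everywhere on $E$,
\[
|\Delta'|=|\lambda^{(1)}-\lambda^{(2)}|\,
|\lambda^{(1)}+\lambda^{(2)}-2\partial_\tau X|
=|\lambda^{(1)}-\lambda^{(2)}|\,|\lambda^{(2)}-\lambda_B|
\ge\lambda_*|\lambda^{(1)}-\lambda^{(2)}| .
\]
The function $\Delta$ belongs to a semialgebraic family with parameters
$(s,\theta)$. Its number of intervals of monotonicity is therefore uniformly
bounded \cite{BCR}. Hence
\[
\int_E|\lambda^{(1)}-\lambda^{(2)}|\,d\tau\le\lambda_*^{-1}
\int_{\{|\Delta|\le K\varepsilon\}}|\Delta'|\,d\tau\le K\varepsilon .
\]
The same argument applies to two pieces of $B$, with $\lambda_A$ in place of
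$\lambda_B$. There are boundedly many pairs of pieces.

Moving the point changes the speed of a fixed piece by at most $K\varepsilon$.
The only exception is $B_0$, whose fan is centred at $(L,r_2)$. Its speed is
$-1$ for $\tau<r_2$ and $-\min\{1,(L-X)/(\tau-r_2)\}$ afterwards. Put
$b=\lambda_*^2/4$. For $r_2\le\tau\le\tau_0$ we have
$L-X\ge Z/4\ge b(\tau_0-\tau)$, and likewise for $\tilde X$. So the two speeds
of $B_0$ can differ only if $\tau-r_2>b(\tau_0-r_2)/(1+b)$. They then differ
by at most $K\varepsilon/(\tau-r_2)$. The integral of the difference is at
most $K\varepsilon\ln(1+1/b)$, which proves \eqref{trace}.
\end{proof}

\section{The benefit of a resonance.}

We prove part (a). A stream contributes $\sum_{0\le j<T_S/C_2}d(F+jC_2)+O(1)$
to \eqref{cost}. If $C_1/C_2$ is irrational, Weyl's equidistribution theorem
gives the long-run contribution
\begin{equation}\label{mean}
\frac1{C_1C_2}\int_0^{C_1}d(s)\,ds .
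\end{equation}
If $C_1=p\delta$ and $C_2=q\delta$ with $p,q$ coprime, the contribution is
\begin{equation}\label{riemann}
\frac{\delta}{C_1C_2}\sum_{l=0}^{p-1}d(F+l\delta),
\end{equation}
and its mean over $F$ is again \eqref{mean}. So $\bar H$ is $\Pi$ plus the sum
of the terms \eqref{mean}. It is Lipschitz by Lemma~\ref{finite}.

In the rational case write $J(F)=H(\theta,F)$. This function has period
$\delta$. By Lemma~\ref{cycle} and \eqref{riemann}, $\mu=J''+K$ is a positive
measure, of mass $K\delta$ per period. It has an atom of mass at least
$\kappa\delta$ at some $F_0$. No cancellation between cycles, lanes or
directions can occur, because all the atoms are positive.

Integrating twice gives the Euler--Maclaurin representation
\[
J(F)-\bar H=-\frac\delta2\int_{[0,\delta)}
\mathcal B\Bigl(\frac{F-F'}\delta\Bigr)\,\mu(dF'),
\]
where $\mathcal B$ is the $1$-periodic extension of $t^2-t+1/6$ from $[0,1]$.
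Since $\mathcal B\le1/6$, we obtain $\bar H-\min J\le K\delta^2/12$.

On at least one side of $F_0$ the outward slope of $J$ is at least
$\kappa\delta/2$. On that side
$J(F_0\pm t)-\min J\ge\kappa\delta t/2-Kt^2/2$. We integrate this over
$0\le t\le\kappa\delta/K$, an interval of length at most $\delta$. The two
bounds together read
\begin{equation}\label{two}
\frac{\kappa^3\delta^2}{12K^2}\le\bar H-\min J\le\frac{K\delta^2}{12}.
\end{equation}
As $\delta^2=C_1C_2/(pq)$, this is \eqref{gain}. \qed

\medskip
For the total delay under (L) the upper constant is explicit. By
Lemma~\ref{long}, $N(L,s+\tau)$ then has second derivative at most $2/L$ in
$s$. By \eqref{two}, no offset reduces the mean delay per vehicle of a stream
by more than $C_1C_2/(6yL\,pq)$ below its average over the offsets.

\section{The price of reaching a resonance.}

An irrational ratio is in general at a distance of order $q^{-2}$ from its best
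approximations, the same order as the benefit \eqref{gain}. A Lipschitz bound
on $\bar H$ is therefore not enough, and we need a derivative. Ties between
chains can destroy differentiability. We choose a direction that preserves
all the ties that matter.

Fix $\theta^*\in\Theta$ with irrational ratio $\varrho^*=C_1^*/C_2^*$. Let
$\mathcal V$ be the common zero set of all affine functions of $\theta$ that
have coefficients in $\mathbb D$ and vanish at $\theta^*$. As $\Theta$ is a
rational polytope, its constraints that are active at $\theta^*$ are among
these functions. Hence a neighbourhood of $\theta^*$ in $\mathcal V$ lies in
$\Theta$.

\begin{lemma}\label{diff}
If $\xi$ is parallel to $\mathcal V$, then
$\varepsilon\mapsto\bar H(\theta^*+\varepsilon\xi)$ is differentiable at $0$.
\end{lemma}

\begin{proof}
Let the reds of light $m$ begin at the times $C_m(j+\omega_m)$. Then
\eqref{mean} is the integral of $\Phi(0)$ over the phases $\omega\in[0,1]^2$.
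The proof of Lemma~\ref{finite} shows that $\Phi(0)$ is Lipschitz in $\theta$,
uniformly in $\omega$. By dominated convergence it suffices to prove
differentiability for almost every $\omega$.

\emph{Ties persist.} Consider chains that end at $(L,0)$ or at the start of a
red. We claim that, for almost every $\omega$, any two of them with equal
values at $\theta^*$ have equal values at $\theta^*+\varepsilon\xi$ for all
small $\varepsilon$.

For $\omega$ outside countably many lines, no leg has $\sigma=|z|$. Near
$(\theta^*,\omega)$ each leg is then given by one formula: a constant $0$ or
$4L$, or $\sigma-2z+z^2/\sigma$ with $z\in\{0,\pm L\}$ and $\sigma>|z|$. There
are countably many pairs of chains and choices of formulas. For each of them
the difference of the values at $\theta^*$ is a rational function of $\omega$.
Its zero set is null unless it vanishes identically, so suppose that it does.

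The pole terms $L^2/\sigma$ must then cancel. The linear part of each such
$\sigma$ is $\pm(C_2^*\omega_2-C_1^*\omega_1)$ or $-C_1^*\omega_1$. Two of
these durations with the same zero line are therefore equal or opposite. They
cannot be opposite, since both exceed $L$ where the formulas apply. If they
are equal, the irrationality of $\varrho^*$ forces the two legs to involve the
same reds. So the pole terms cancel for every $\theta$.

Let $(x,s)$ and $(x',s')$ be the starting points of the two chains. The
remaining difference is
\[
y(s-s')-2(1-\lambda_0)(x-x')
+(\text{an integer combination of $L$ and of switching times}).
\]
The coefficients of $C_1\omega_1$ and $C_2\omega_2$ do not depend on $\theta$
and must vanish. If exactly one chain started at light 1, the first
coefficient would be an integer plus or minus $y$, which is not zero. Hence
$x=x'$. What is left is an affine function of $\theta$ with coefficients in
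$\mathbb D$. It vanishes at $\theta^*$, and so on $\mathcal V$. The claim
follows.

By Lemma~\ref{finite}, the values of $N$ at $(L,0)$ and at the starts of reds
are thus each given by a single smooth formula for small $\varepsilon$. This
settles Case II.

\emph{Case I.} We apply Lemma~\ref{trans} and Fubini's theorem along time
translations. For almost every $\omega$, the time $0$ is not a switching time,
no three pieces agree in $(0,L)$ at that time, and no two pieces of $A$ agree
at $x=0$ or at $x=L$. The number $\nu$ in \eqref{rep} is smooth in
$\varepsilon$, so the pieces are $C^1$ in $(x,\varepsilon)$.

No piece of $B$ is active in \eqref{rep} at $x=0$, and only $B_0$ can be
active at $x=L$. If $A$ and $\nu+B_0$ tie at $x=L$, the tie persists, because
both are chain values. Then $N=A$ on $[0,L]$ for small $\varepsilon$, and we
discard $B$. In either event a single piece is active at each end.

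The interval $[0,L]$ thus splits into finitely many intervals with one active
piece each, separated by transversal crossings of two pieces. This pattern
persists, and the crossings move differentiably with $\varepsilon$. Inside a
fan the density is smooth in $\varepsilon$ and is a nonconstant affine function
of $x$. So the Lipschitz functions $e_i$ are differentiable at $k(x)$ for
almost every $x$ there. Outside the fans the density is locally independent of
$\varepsilon$. Hence $\int_0^Lh\,dx$ is differentiable at $\varepsilon=0$.
\end{proof}

\section{The optimal controls.}

\begin{proof}[Proof of (b)]
Let $(\theta^*,F^*)$ have irrational ratio $\varrho^*$. We construct
$\theta_n\to\theta^*$ in $\Theta$, with ratios $p_n/q_n$ in lowest terms, such
that
\begin{equation}\label{price}
\bar H(\theta_n)\le\bar H(\theta^*)+o(q_n^{-2}).
\end{equation}

Suppose first that $\varrho^*\notin\mathbb D$. The points with coordinates in
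$\mathbb D$ are dense in $\mathcal V$, so $C_1-\varrho^*C_2$ does not vanish
identically on $\mathcal V$. Hence there is a direction $\xi$ parallel to
$\mathcal V$ along which the ratio has nonzero derivative. By
Lemma~\ref{diff} we may choose its sign so that the derivative of $\bar H$
along $\xi$ is at most zero. The continued fraction convergents of $\varrho^*$
lie alternately on its two sides, and satisfy $|\varrho^*-p/q|<q^{-2}$. Those
on the appropriate side are attained at points
$\theta_n=\theta^*+\varepsilon_n\xi$ with $0<\varepsilon_n=O(q_n^{-2})$. This
gives \eqref{price}.

Suppose next that $\varrho^*\in\mathbb D$. Move from $\theta^*$ towards a
vertex of $\Theta$. The vertex has a rational ratio, so the ratio has nonzero
derivative along this segment. By (D) the segment contains points $\theta_n$
with $|\theta_n-\theta^*|=o(q_n^{-2})$. As $\bar H$ is Lipschitz,
\eqref{price} holds again.

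By \eqref{gain} and \eqref{price}, for large $n$,
\[
\min_FH(\theta_n,F)\le\bar H(\theta^*)+o(q_n^{-2})-\frac{\kappa}{p_nq_n}
<H(\theta^*,F^*).
\]
The period of $H(\theta_n,\cdot)$ tends to zero, so the minimizing offsets can
be chosen to converge to $F^*$.
\end{proof}

\begin{proof}[Proof of (c)]
Put $\gamma(\alpha)=\min\bar H-\inf H$, and take a minimizer of $\bar H$. If
its ratio is rational, then $\gamma(\alpha)>0$ by (a). Otherwise
$\gamma(\alpha)>0$ by (b). The original functional is linear in $\alpha$ with
bounded coefficients, so $\gamma$ is continuous. It therefore has a positive
minimum $\gamma_0$ on $A^{\rm adm}$.

Any control with $H\le\inf H+\gamma_0/2$ satisfies $\bar H-H\ge\gamma_0/2$. By
(a), its ratio is a fraction $p/q$ with $pq\le Q:=2K/\gamma_0$. For
$0\le F\le C_1$, the controls with these ratios form finitely many compact
sets. On each of them $H$ is continuous, by \eqref{riemann}. So the minimum is
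attained.
\end{proof}

\begin{proof}[Proof of (d)]
A long-run minimizer has a bounded period by (c). Hence
$\inf H_{T_S}\le T_S(\min\bar H-\gamma_0)+K$. Let ${\bf u}$ be as in (d), with
$T_S$ large. Comparison with $T_S\bar H(\theta)$ shows that some stream
satisfies
\[
\Bigl|\sum_{0\le j<T_S/C_2}\bigl(d(F+jC_2)-\bar d\,\bigr)\Bigr|\ge\kappa T_S ,
\]
where $\bar d$ is the mean of $d$, and the lights are exchanged if necessary.
The functions $d$ are uniformly Lipschitz. Replacing $d$ by its Fej\'er mean of
a sufficiently large fixed degree changes the sum by at most $\kappa T_S/2$.
So, for some positive integer $p$ not exceeding this degree and for a smaller
$\kappa$,
\[
\kappa T_S\le\Bigl|\sum_{0\le j<T_S/C_2}\exp(2\pi{\rm i}\,jpC_2/C_1)\Bigr|
\le\frac1{2\,{\rm dist}(pC_2/C_1,\mathbb Z)} .
\]
Let $q$ be the integer nearest to $pC_2/C_1$. It is bounded, it is positive for
large $T_S$, and $|qC_1-pC_2|\le K/T_S$.
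\end{proof}

The rationality of $\Theta$ cannot be dropped, and $Q$ must depend on the
problem. To see this, fix $\alpha$ and let $\theta^*$ satisfy (L). Suppose that
its ratio $\varrho^*$ is the golden mean or any given fraction. Then
$|\varrho^*-p/q|\ge\kappa q^{-2}$ for all $p/q\ne\varrho^*$. Take a small box
$\Theta=\theta^*+[0,\eta]^4$ and the penalty
$\Pi=\Lambda\|\theta-\theta^*\|_1$, which is linear on this box. By (a), every
control whose ratio differs from $\varrho^*$ satisfies
\[
H(\theta,F)\ge\bar H(\theta^*)+(\Lambda-K)\|\theta-\theta^*\|_1 ,
\]
with $K$ independent of $\Lambda$. For $\Lambda>K$ the optimal ratio is
therefore $\varrho^*$.

\section{Conclusions.}

Under the stated hypotheses, the long-run five-parameter control problem of the
street canyon has solutions, and all of them make the two lights jointly
periodic. One finite set of cycle ratios serves all the admissible weightings
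of travel time, emissions and concentrations. The benefit of a ratio $p:q$ is
of exact order $1/(pq)$. This also gives a stopping rule for a search over
ratios: once a control is found that beats $\min\bar H$ by $\gamma$, all ratios
with $pq>K/\gamma$ are excluded.

The theorem does not give the optimal fraction or the bound $Q$ in closed form.
It assumes steady demand and passive pollutants. With spillback it covers delay
and emissions linear in density and flux. Nonlinear emissions and
concentrations in that regime are not treated.

\end{document}
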